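\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SO}{\textup{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\gp}{\gamma^{\bot}}
\newcommand{\ip}[1]{\langle#1\rangle}

\title[Axisymmetric rolling in higher dimensions]{Integrability of
axisymmetric rolling systems in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
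We show that two classical integrability theorems of non-holonomic
mechanics, due to Chaplygin and Routh, are special to dimension
three. In $\R^n$, $n\ge4$, a heavy smooth strongly convex solid of
revolution rolling on a hyperplane can be integrable only if it is a
ball centred at its centre of mass. A heavy homogeneous ball rolling
on a hypersurface of revolution can be integrable only if the
hypersurface is a sphere, a cone, a cylinder or a hyperplane. For
$n=4$ these conditions are also sufficient. Integrals and symmetry
fields are rational in the velocities, of any degree, and changes of
time are allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the $n$-dimensional versions of two classical rolling
problems. The first is that of a heavy solid of revolution on a
horizontal plane, which Chaplygin~\cite{Ch} integrated for an
arbitrary profile. It includes the rolling disk and Routh's sphere.
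The second is that of a heavy homogeneous ball on a surface of
revolution with vertical axis, which goes back to Routh~\cite{R} and
is also integrable for every profile. See \cite{BM,BMK} for modern
accounts. We ask for which profiles these systems remain integrable
in $\R^n$, after reduction of their symmetries.

The search for integrable non-holonomic systems in higher dimensions
was begun by Fedorov and Kozlov~\cite{FK}. Among its successes are
the Veselova system \cite{FJ} and the Chaplygin ball with horizontal
momentum \cite{J10}, both for special inertia tensors. Axial symmetry
has so far been favourable. The $n$-dimensional Lagrange top is
integrable \cite{Be}, and the Routh sphere with an additional no-spin
constraint is Hamiltonizable \cite{GN1}. The result closest to ours is
due to Garc\'ia-Naranjo~\cite{GN2}: the balanced axisymmetric ball in
$\R^4$ is integrable by the Euler--Jacobi theorem. To our knowledge
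the question was undecided for every other solid of revolution in
every dimension $n\ge4$. For a ball rolling on a hypersurface the
equations of motion are known \cite{FH}, and spheres and cylinders
have been studied in \cite{J18,CCCF,CFH}, but we know of no result
for general profiles.

We find that almost nothing of the classical theory survives. By
Theorem~\ref{thm:solid}, for $n\ge4$ no smooth strongly convex solid
of revolution other than the balanced ball is integrable. The disk is
not integrable either. By Theorem~\ref{thm:routh}, the only candidates
in Routh's problem are spheres, cones, cylinders and hyperplanes. For
$n=4$ all the remaining cases are integrable, so both classifications
are complete in that dimension. For $n\ge5$ we prove necessity only.

Both problems are brought to one normal form, which is the subject of
Section~\ref{sec:normal}. The main step is Theorem~\ref{thm:crit}, a
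pointwise necessary condition for its integrability. Since the
profile is only smooth, solutions cannot be continued to complex time
and differential Galois theory does not apply directly. We complexify
only the velocities. Over each point of the profile there are then
degenerate relative equilibria, and a weighted rescaling at such an
equilibrium produces the polynomial system
\begin{equation}\label{e:model}
 \Xi'=\alpha v,\qquad v'''=\Xi v'+\beta v^2-G .
\end{equation}
Here $\alpha$ and $\beta$ depend on a finite jet of the profile, and
$G$ comes from gravity. Integrability forces $\alpha=\beta=0$ wherever
the potential is not critical. The resulting differential equations
for the profile are solved in Section~\ref{sec:examples}.

Section~\ref{sec:int} fixes the notion of integrability and treats
\eqref{e:model}. It rests on the theorem of Morales-Ruiz and
Ramis~\cite{MR}, the cotangent lift of Ayoul and Zung~\cite{AZ}, and a
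lemma of Ziglin~\cite{Z}. Obtaining obstructions from a limit system
is an established idea; see Casale and Davy~\cite{CD} for
degenerations and Yagasaki~\cite{Y} for degenerate equilibria.

\section{Remarks on integrability}\label{sec:int}

Our reduced phase spaces have the form $(I\times V)/H$. Here $I$ is an
open interval of configurations, $V$ is a vector space of velocities,
and $H$ is a compact group acting linearly on $V$. A function on
$I\times V$ is called \emph{rational} if it is a quotient of two
polynomials on $V$ with coefficients in $C^\infty(I)$, where the
denominator does not vanish identically over any subinterval. Rational
functions on the quotient are the $H$-invariant ones. A vector field on
an open dense part of the quotient is rational if it maps rational
functions to rational functions. Independence always means
independence on an open dense set.

\begin{definition}\label{def:int}
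A rational vector field $X$ on a phase space of dimension $d$ is
\emph{integrable} if, for some $0\le l\le d-1$, there are rational
vector fields $Y_1,\dots,Y_l$ and rational functions
$F_1,\dots,F_{d-1-l}$ such that:
\begin{enumerate}[\upshape (1)]
\item $X,Y_1,\dots,Y_l$ are independent, and the $dF_j$ are independent;
\item $XF_j=Y_iF_j=0$ for all $i,j$;
\item all brackets $[X,Y_i]$ and $[Y_i,Y_j]$ are proportional to $X$.
\end{enumerate}
\end{definition}

This is integrability in the sense of Bogoyavlenskij~\cite{Bo}, up to
a change of time. For rational data it includes Liouville and
non-commutative integrability after Hamiltonization. It also includes
the Euler--Jacobi case of $d-2$ integrals and an invariant volume form
$\omega$. In that case one takes for $Y_1$ any rational solution of
$i_{Y_1}i_X\omega=dF_1\wedge\dots\wedge dF_{d-2}$.

\subsection{Passing to a limit}

We use the algebraic case of the Morales--Ramis theorem; see
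\cite{MR} and \cite[Chapter~4]{M}. Irregular singular points are
allowed. An \emph{algebraic solution} is a non-constant solution that
runs along an algebraic curve $\Gamma$. An algebraic group is
\emph{virtually abelian} if its identity component is abelian.

\begin{theorem}[Morales-Ruiz, Ramis]\label{thm:MR}
Suppose that a rational Hamiltonian on $\CC^{2d}$ has $d$ independent
rational first integrals in involution. Then the differential Galois
group over $\CC(\Gamma)$ of the variational equation along any
algebraic solution $\Gamma$ is virtually abelian.
\end{theorem}

The \emph{normal} variational equation is the quotient of the
variational equation by the line tangent to $\Gamma$. As a connection
over $\Gamma$ it is unchanged by a change of time.

Let $\psi=(\psi_1,\dots,\psi_d)$ be coordinates on $\CC^d$.
Definition~\ref{def:int} makes sense for functions and vector fields
with coefficients in the field $\CC(\psi)((\eps))$ of formal Laurent
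series, where $\eps$ is treated as a constant.

\begin{proposition}\label{prop:limit}
Let $X=X_0+\eps X_1+\dots$ be integrable over $\CC(\psi)((\eps))$, with
$X_0$ polynomial. Then the normal variational equation of $X_0$ along
any algebraic solution $\Gamma$ has a virtually abelian Galois group.
\end{proposition}

\begin{proof}
We may assume that $\psi_1$ is not constant on $\Gamma$. Put
$\hat X=X/(X\psi_1)$ and $\hat Y_i=Y_i-(Y_i\psi_1)\hat X$. The brackets
of these fields are proportional to $X$ and annihilate $\psi_1$, so
they vanish. Following \cite{AZ}, let $\chi$ be the momenta conjugate
to $\psi$. The $d$ functions $\ip{\chi,\hat X}$, $\ip{\chi,\hat Y_i}$,
$F_j$ are independent and in involution.

Apply Lemma~\ref{lem:ziglin} below to these functions and set
$\eps=0$. This gives $d$ independent rational functions on $\CC^{2d}$
which commute with each other and with the Hamiltonian
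$\ip{\chi,X_0}/(X_0\psi_1)$. Now use Theorem~\ref{thm:MR} along
$\Gamma\times\{0\}$. The normal variational equation of $X_0$ is a
subquotient of the variational equation there, so its Galois group is
a quotient of a virtually abelian group.
\end{proof}

\begin{lemma}[Ziglin's lemma with a parameter]\label{lem:ziglin}
Let $f_1,\dots,f_d\in\CC(\psi,\chi)((\eps))$ satisfy
$df_1\wedge\dots\wedge df_d\ne0$. Then
$\CC[\eps,\eps^{-1}][f_1,\dots,f_d]$ contains $d$ power series in
$\eps$ whose constant terms are independent.
\end{lemma}

\begin{proof}
After multiplication by powers of $\eps$ the $f_j$ are power series,
with constant terms $f_j^0$. Let $o\ge0$ be the order in $\eps$ of
$df_1\wedge\dots\wedge df_d$. If $o>0$, choose a non-zero polynomial
$\Phi$ of least degree with $\Phi(f^0)=0$. Then
$\partial_j\Phi(f^0)\ne0$ for some $j$. Replacing $f_j$ by the power
series $\Phi(f)/\eps$ multiplies the wedge product by
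$\partial_j\Phi(f)/\eps$, and so lowers $o$ by one. Repeat until
$o=0$.
\end{proof}

\subsection{The model equation}

We regard \eqref{e:model} as a vector field on $\CC^4$ with
coordinates $v,v',v'',\Xi$.

\begin{proposition}\label{prop:model}
Suppose that $\beta G\neq0$, or that $\alpha\ne0$ and $\beta=G=0$. Then
\eqref{e:model} has an algebraic solution whose normal variational
equation has a Galois group that is not virtually abelian.
\end{proposition}

\begin{proof}
\emph{Case $\alpha\neq0$.} Choose $v_0\ne0$ with $\beta v_0^2=G$. Then
$v=v_0$, $\Xi=\alpha v_0t$ is a solution. Its normal variational
equation is given by the operator
\[
 \partial^3-\alpha v_0t\,\partial-2\beta v_0,\qquad \partial=d/dt .
\]
All solutions are entire. An element of the Picard--Vessiot field
which is algebraic over $\CC(t)$ is therefore single valued, hence
rational. So the Galois group is connected. If it were abelian it
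would be triangularizable, and the operator would factor as
$(\partial-r_1)(\partial-r_2)(\partial-r_3)$ with $r_i\in\CC(t)$.

Let $o$ be the largest degree of the $r_i$ at infinity. The
coefficient of $\partial$ is unbounded, so $o\ge1$. The coefficients of
$\partial^2,\partial,1$ then have degrees less than $o,2o,3o$. Hence
all three elementary symmetric functions of the coefficients of $t^o$
in $r_1,r_2,r_3$ vanish. This contradicts the choice of $o$.

\emph{Case $\alpha=0$.} Now $\Xi$ is a constant at our disposal, and
\eqref{e:model} is Michelson's equation \cite{Mi}. We use the solution
of Kuramoto and Tsuzuki~\cite{KT}. With $Z=\tanh t$, the function
$f=11Z^3-9Z$ satisfies
\[
 11f'''+76f'+60(f^2-4)=0 .
\]
Thus $v=v_0f(\omega t)$ solves \eqref{e:model} if $4\beta v_0^2=G$,
$60\omega^3=-11\beta v_0$ and $11\,\Xi=-76\omega^2$. After rescaling
time, the variations with $\Xi$ fixed satisfy
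\begin{equation}\label{e:KT}
 11\zeta'''+76\zeta'+120f\zeta=0 .
\end{equation}
Since $d/dt=(1-Z^2)\,d/dZ$, this is a Fuchsian equation on the
$Z$-sphere with singular points $1,-1,\infty$.

At $Z=\pm1$ the exponents are $\mp\lambda/2$, where
$11\lambda^3+76\lambda\pm240=0$. At $Z=\infty$ the time $t$ is a local
coordinate, and the indicial equation is
$\lambda(\lambda-1)(\lambda-2)+120=0$, as is known from the Painlev\'e
test \cite{CM}. So the exponents are
\[
 1,\ -\tfrac12\pm\tfrac{i}{2}\sqrt{109/11}\quad\text{at }Z=1\text{ and }Z=-1,
 \qquad
 -4,\ \tfrac72\pm\tfrac i2\sqrt{71}\quad\text{at }Z=\infty .
\]
The first exponent in each list belongs to the tangent solution $f'$.
The quotient of \eqref{e:KT} by $f'$ therefore has monodromy matrices
$M_1,M_2,M_3\in\textup{GL}(2,\CC)$ with $M_1M_2M_3=1$, whose eigenvalue
ratios are $e^{2\pi\sqrt{109/11}}$, $e^{2\pi\sqrt{109/11}}$ and
$e^{2\pi\sqrt{71}}$.

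If the Galois group were virtually abelian, some positive powers of
the $M_i$ would commute. These powers have distinct eigenvalues, so
the $M_i$ would be simultaneously diagonal. Then $M_1M_2M_3=1$ would
give $\pm\sqrt{109/11}\pm\sqrt{109/11}\pm\sqrt{71}=0$ for some choice of
signs, which is false.
\end{proof}

\section{A normal form for axisymmetric rolling}\label{sec:normal}

\subsection{Phase space and equations}

Let $k=n-2\ge2$ and write $p\wedge q=pq^t-qp^t$. We consider the system
\begin{equation}\label{e:nf}
\begin{aligned}
 x'&=v, &\qquad v'&=\ell\ip{p,q}-U_x,\\
 p'&=-\ell\phi_1v\,q, & q'&=-\ell\phi_2v\,p+Sq, &\qquad S'&=c\,p\wedge q
\end{aligned}
\end{equation}
for $x\in I$, $v\in\R$, $p,q\in\R^k$ and $S\in\so(k)$. The coefficients
$\ell,c,\phi_1,\phi_2,U$ are smooth functions of $x$, and $\ell$
vanishes nowhere. A subscript $x$ denotes a derivative. The system is
$\SO(k)$-equivariant. Let $X$ be the reduced vector field on the
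quotient, which has dimension $2n-2$.

For $n=3$ one would have $k=1$ and $S=0$. The equations for $p,q$
would then be linear with $x$ as independent variable, which is the
reason for the classical integrability. The new feature for $n\ge4$ is
the spin $S$.

\begin{lemma}\label{lem:dual}
The map $(p,q,S)\mapsto(q,p,-S)$ transforms the reduced system into
the one with $\phi_1$ and $\phi_2$ exchanged.
\end{lemma}

\begin{proof}
In the new variables, $p'=-\ell\phi_2vq-Sp$, $q'=-\ell\phi_1vp$ and
$S'=c\,p\wedge q$. Now add the infinitesimal rotation generated by $S$,
which is $(Sp,Sq,0)$. This does not change the reduced field.
\end{proof}

\subsection{Describing the reduced system}

Let $e_1,\dots,e_k$ be the standard basis. Orthogonalizing
$p,Sp,S^2p,\dots$ shows that a generic $\SO(k)$-orbit meets the slice
\[
 p=p_1e_1,\qquad S=\sum_{j=1}^{k-1}s_j\,e_{j+1}\wedge e_j,\qquad
 p_1s_1\cdots s_{k-1}\ne0 .
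\]
The functions $x,v,p_1,s_j,q_j$ on the slice are local coordinates on
the quotient. The orthogonalized vectors $p_1s_1\cdots s_{j-1}e_j$
depend rationally on $(p,S)$, so $p_1^2,s_j^2,q_j^2$ are rational
invariants. Hence rational functions and vector fields on the quotient
are rational in these coordinates, at least after shrinking $I$.

To express $X$ on the slice we subtract from \eqref{e:nf} the
infinitesimal rotation $(\Lam p,\Lam q,[\Lam,S])$, $\Lam\in\so(k)$,
which makes the result tangent to the slice. We omit terms with an
index out of range. Tangency means
\begin{equation}\label{e:Lam}
\begin{aligned}
 p_1\Lam_{i1}&=-\ell\phi_1vq_i &&(i\ge2),\\
 s_j\Lam_{i,j+1}&=s_{j-1}\Lam_{i,j-1}+s_{i-1}\Lam_{i-1,j}
   -s_i\Lam_{i+1,j}-c\,p_1q_i\delta_{j1} &&(i\ge j+2).
\end{aligned}
\end{equation}
These equations determine $\Lam$ column by column. The field $X$ is
then given by
\begin{equation}\label{e:slice}
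\begin{aligned}
 x'&=v,\qquad v'=\ell p_1q_1-U_x,\qquad p_1'=-\ell\phi_1vq_1,\\
 q_j'&=-\ell\phi_2vp_1\delta_{j1}+s_{j-1}q_{j-1}-s_jq_{j+1}
        -\textstyle\sum_i\Lam_{ji}q_i,\\
 s_j'&=-c\,p_1q_2\delta_{j1}+s_{j-1}\Lam_{j+1,j-1}-s_{j+1}\Lam_{j+2,j}.
\end{aligned}
\end{equation}

\subsection{A necessary condition}

\begin{theorem}[Obstruction]\label{thm:crit}
Suppose that $X$ is integrable. Then at every point of $I$ where
$U_x\ne0$ we have
\[
 (\phi_i)_x=0\quad\text{and}\quad\phi_i\,(c+\ell_x)=0\qquad(i=1,2).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual} it is enough to treat $i=2$. If the assertion
fails, there is a subinterval on which $U_x\ne0$, $\phi_2\ne0$, and
\[
 \alpha:=2\,\frac{c+\ell_x}{\ell}+\frac{(\phi_2)_x}{\phi_2},\qquad
 \beta:=\frac{c+\ell_x}{\ell}+\frac{(\phi_2)_x}{\phi_2}
\]
do not both vanish. Write the data $F_j,Y_i$ of
Definition~\ref{def:int} in the slice coordinates. Choose $x_0$ in the
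subinterval so that at $x=x_0$ no denominator is the zero polynomial,
and so that each of the matrices $(dF_j)$ and $(X,Y_i)$ has a maximal
minor which is a non-zero rational function at $x=x_0$.

\emph{Step 1: weights.} Near $x_0$ choose a smooth, possibly imaginary,
function $\mu$ with $\mu^2=-\phi_2$. Replace the coordinates $s_1,q_2$
by
\[
 \xi=s_1-\ell\mu p_1,\qquad y=q_2-\mu v .
\]
Since everything is rational in the velocities, this complex linear
substitution makes sense. Assign weights as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
 p_1 & x-x_0 & \xi & v & q_1 & y & s_j\ (j\ge2),\ q_j\ (j\ge3)\\ \hline
 0&1&2&3&4&5&4
\end{array}
\]
Smooth coefficients are expanded in Taylor series at $x_0$. The weight
of a series is the least weight of its terms, and weights are
subtracted in quotients. We write $O(w)$ for an expression of weight
at least $w$. Note that $s_1$ has weight $0$ and $q_2$ has weight $3$.

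By \eqref{e:Lam}, $\Lam_{21}=O(6)$ and $\Lam_{i1}=O(7)$ for $i\ge3$. All
other entries of $\Lam$ are $O(3)$, by induction on the column. Indeed,
for $j=1$ the right side of the second equation in \eqref{e:Lam} is
$O(4)$ and $s_1$ has weight $0$. For $j\ge2$ it is $O(7)$ and $s_j$ has
weight $4$. Therefore \eqref{e:slice} gives
\[
 q_1'=\ell\mu^2vp_1-s_1q_2+O(7),\qquad q_2'=s_1q_1+O(7),\qquad
 s_1'=-c\,p_1q_2+O(7).
\]
It also gives $p_1'=O(7)$, $s_j'=O(6)$ for $j\ge2$, and $q_j'=O(6)$ for
$j\ge3$. In the new coordinates we obtain
\begin{equation}\label{e:weights}
\begin{aligned}
 v'&=\ell p_1q_1-U_x, &
 q_1'&=-\ell\mu p_1y-\mu\xi v+O(7),\\
 y'&=\xi q_1-\mu_xv^2+\mu U_x+O(7),\qquad &
 \xi'&=-\big(c\mu+(\ell\mu)_x\big)p_1v+O(5).
\end{aligned}
\end{equation}

\emph{Step 2: rescaling.} Put $N=3$ if $\beta(x_0)\ne0$, and $N=4$
otherwise. Substitute $x_0+\eps x$ for $x$, and $\eps^{w-N}\psi$ for
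each velocity coordinate $\psi$ of weight $w$. Taylor expansion turns
this into a ring homomorphism from the rational functions whose
denominator is non-zero at $x_0$ to Laurent series in $\eps$ with
rational coefficients. It commutes with partial derivatives up to
powers of $\eps$. It does not annihilate any function which is non-zero
at $x=x_0$, as one sees by setting the new variable $x$ to zero. By the
choice of $x_0$, the transformed field is integrable in the sense of
Proposition~\ref{prop:limit}.

Multiply the transformed field by $\eps^{N-1}$. The equation for $x$
becomes $x'=\eps v$. Apart from the terms with $U_x$, the equations for
the velocities are homogeneous of degree two. So in the equation for a
coordinate of weight $w$, a term of weight $w'$ acquires the factor
$\eps^{w'-w-1}$, and a term with $U_x$ acquires the factor
$\eps^{2N-w-1}$. By Step~1 no negative powers occur. At $\eps=0$ all
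coordinates other than $v,q_1,y,\xi$ are constant. These four obey
\eqref{e:weights} with the coefficients frozen at $x_0$, the error
terms removed, $U_x$ removed from the first equation, and $U_x$
replaced by $G$ in the third. Here $G=U_x(x_0)$ if $N=3$, and $G=0$ if
$N=4$.

\emph{Step 3: the limit.} The limit field is polynomial. Fix the
constant coordinates, with $\ell\mu p_1=1$. Since
$2\mu_x/\mu=(\phi_2)_x/\phi_2$, what remains is
\[
 v'=q_1/\mu,\qquad q_1'=-y-\mu\xi v,\qquad
 y'=\xi q_1-\mu_xv^2+\mu G,\qquad \xi'=-\tfrac12\alpha v .
\]
Thus $v''=-y/\mu-\xi v$, and
\[
 v'''=-2\xi v'+\big(\mu_x/\mu+\tfrac12\alpha\big)v^2-G
     =-2\xi v'+\beta v^2-G .
\]
With $\Xi=-2\xi$ this is \eqref{e:model}, in polynomially equivalent
coordinates. By the choice of $N$, Proposition~\ref{prop:model} applies.
The normal variational equation found there is a subsystem of that of
the whole limit field. This contradicts Proposition~\ref{prop:limit}.
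\end{proof}

\subsection{Integrable cases in dimension four}

\begin{proposition}\label{prop:four}
Let $k=2$. Suppose that $\phi_1\ne0$ and $\phi_2$ are constant, that
$c=-\ell_x$, and that for some constant $\lambda$
\begin{equation}\label{e:suff}
 \ell_{xx}=2\phi_1\phi_2\ell^3+\lambda\ell,\qquad
 \ell U_{xx}+3\ell_xU_x+2\lambda\ell U=0 .
\end{equation}
Then $X$ has an invariant volume form and four independent integrals
which are polynomial in the velocities. In particular, $X$ is
integrable.
\end{proposition}

\begin{proof}
Write $S=s\,e_2\wedge e_1$, $y_1=\ip{p,q}$, $y_2=p_1q_2-p_2q_1$ and
$y_3=\phi_2|p|^2+\phi_1|q|^2$. Then \eqref{e:nf} gives
\begin{gather*}
 (|p|^2)'=-2\ell\phi_1vy_1,\qquad (|q|^2)'=-2\ell\phi_2vy_1,\\
 y_1'=-\ell vy_3-sy_2,\qquad y_2'=sy_1,\qquad s'=\ell_xy_2 .
\end{gather*}
Put $\Theta=s^2+2\ell_xy_1+\ell^2y_3$. The first equation in
\eqref{e:suff} gives $\Theta'=2\lambda\ell vy_1$. Also
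$(sv-\ell y_2)'=-sU_x$. Hence
\[
 F_1=\phi_2|p|^2-\phi_1|q|^2,\qquad
 F_2=v^2+2U+|p|^2/\phi_1,\qquad
 F_3=\Theta+\lambda|p|^2/\phi_1
\]
are integrals. So is
\[
 F_4=\tfrac12(sv-\ell y_2)^2+U\Theta+\ell U_xy_1,
\]
because $F_4'=(\ell U_{xx}+3\ell_xU_x+2\lambda\ell U)\,vy_1$.

For independence it suffices to consider the parts of top degree for
fixed $x$, with $sv-\ell y_2$ in place of its square. Use polar
coordinates for $p$ and $q$, and take a point with $v=0$ and
$p,q,s\ne0$. There the Jacobian matrix with respect to $|q|,|p|,s,v$ is
triangular with non-zero diagonal.

Finally, \eqref{e:nf} is divergence free. The rational invariants are
the rational functions of $x,v,s,|p|^2,y_1,y_2$. In these coordinates
the induced invariant volume has the rational density $|p|^{-2}$.
\end{proof}

\section{The problems of Chaplygin and Routh}\label{sec:examples}

In both problems the rolling body has mass one and the gravitational
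acceleration is $g>0$. There is a unit vector $e$ along the axis of
symmetry, and a unit normal $\gamma$ at the contact point which points
into the rolling body. Write
\[
 \gamma=\sigma\nu+ze,\qquad \gp=z\nu-\sigma e,\qquad
 z=\cos\theta,\quad\sigma=\sin\theta,
\]
where $\nu$ is a unit vector orthogonal to $e$. Then
$\gamma\wedge\gp=e\wedge\nu$. With $\N=\{e,\nu\}^\bot$ we have
\begin{equation}\label{e:split}
 \so(n)=\R\,e\wedge\nu\ \oplus\ \so(\N)\ \oplus\ \N\wedge\nu\ \oplus\ \N\wedge e .
\end{equation}
This is the restricted root decomposition of the symmetric pair
$(\so(n),\so(n-1))$. Along a motion let $\nabla$ be the time derivative
in space followed by projection to $\N$ or to $\so(\N)$. A
$\nabla$-parallel frame identifies $\N$ with $\R^k$. Reduction by the
rotations $\SO(n-1)$ about $e$ then amounts to reduction of the
components in \eqref{e:split} by $\SO(k)$.

\subsection{A solid of revolution on a hyperplane}

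We use a body frame at the centre of mass. An axisymmetric mass
distribution has inertia tensor
\[
 \mathbb I\Om=C\Om-\delta\,(\Om e)\wedge e,\qquad C>0,\quad A:=C-\delta>0 .
\]
The shape is described by the height $h(z)>0$ of the centre of mass. Put
\[
 \eta=h_z,\qquad R=h-z\eta,\qquad R_1=R+\sigma^2\eta_z .
\]
The contact point is $r=-R\gamma-\eta e=-h\gamma+\sigma\eta\gp$, and
$R,R_1$ are the principal radii of curvature there. We call the solid
\emph{smooth and strongly convex} if $h$ is smooth and $R,R_1>0$. It is
a ball centred at the centre of mass exactly when $\eta\equiv0$.

Let $\D$ denote the time derivative in space, so $\D=d/dt+\Om$ on
vectors. The constraint says that the centre of mass has velocity
$-\Om r$. If $F$ is the reaction force, then $-\D(\Om r)=F-g\gamma$ and
$\D(\mathbb I\Om)=F\wedge r$. Eliminating $F$ gives
\begin{equation}\label{e:solid}
 \D K=(\Om r)\wedge\dot r+g\,\gamma\wedge r,\qquad \D\gamma=0,\qquad
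 K:=\mathbb I\Om+(\Om r)\wedge r .
\end{equation}
The \emph{reduced system} is the quotient of this system on
$S^{n-1}\times\so(n)$ by $\SO(n-1)$, over $0<\theta<\pi$. We use the
following functions of $z$:
\begin{align*}
 a&=A+h^2+\sigma^2\eta^2, & P&=C+Rh, & L&=\delta z-h\eta,\\
 Q&=Ca-\delta\sigma^2R^2, & T&=a+\sigma^2R\eta L/P, &
 W&=P+z\sigma^2(zR+\eta)\eta_z,
\end{align*}
and $E=\exp\int(R\eta/P)\,dz$. Note that
$Q=AC+A\sigma^2R^2+C(zR+\eta)^2>0$, and that
\begin{equation}\label{e:der}
 R_z=-z\eta_z,\quad a_z=2R_1\eta,\quad P_z=R\eta-zh\eta_z,\quad
 Q_z=2R_1(RL+\eta P).
\end{equation}

\begin{proposition}\label{prop:solid}
After a change of time and a linear change of the velocities, both
depending only on $\theta$, the reduced system is that of \eqref{e:nf}
with $dx=(CP\sqrt a/Q)\,d\theta$ and
\[
 \ell=\frac{\sqrt Q}{C\sigma\sqrt a},\quad
 c=\frac{z\sqrt Q}{CP\sigma^2},\quad
 \phi_1=\frac T{E^2},\quad \phi_2=\frac{CWE^2}{P^3},\quad U=gh .
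\]
Moreover,
\begin{equation}\label{e:Delta}
 2C^2\ell\,(c+\ell_x)=-\delta\,(R^2/a)_x .
\end{equation}
\end{proposition}

\begin{proof}
Let $u,w$ be the $\N$-components of $\Om e,\Om\gamma$, and let $S$ be
the $\so(\N)$-component of $\Om$. From $\dot\gamma=-\Om\gamma$ we get
$\Om\gamma=w-\dot\theta\gp$, and then
\[
 \Om r=\dot\theta(\sigma\eta\gamma+h\gp)-Rw-\eta u,\qquad
 \dot r=Rw-R_1\dot\theta\gp .
\]
It follows that
$K=a\dot\theta\,\gamma\wedge\gp+m\wedge\gamma+j\wedge\gp+CS$. Here, with
$B=Cz-\sigma^2\eta R$,
\[
 m=Pw-Lu,\qquad
 \sigma j=Bw-(C-\delta\sigma^2+\sigma^2\eta^2)u=(Bm-Qu)/P .
\]
Since $e=z\gamma-\sigma\gp$ and $\D e=\Om e$, we have $\D\gp=-u/\sigma$.
Hence $\D m=\nabla m+\ip{m,u}\gp/\sigma$, likewise for $j$, and
$\D S=\nabla S+(Su)\wedge\gp/\sigma$. The components of \eqref{e:solid}
along $\gamma\wedge\gp$, $\N\wedge\gamma$, $\N\wedge\gp$ and $\so(\N)$
are therefore
\begin{align*}
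 a\ddot\theta+\tfrac12a_\theta\dot\theta^2&=\ip{m,u}/\sigma-gh_\theta,\\
 \nabla m&=\dot z\,(R\eta w+au/\sigma^2)=\dot z\,(R\eta\,m/P+Tu/\sigma^2),\\
 \sigma\nabla j&=-CSu+\dot z\,\big(R(h-R_1)w-R_1\eta u\big),\\
 C\nabla S&=(j/\sigma+R\eta w)\wedge u=Cz\,m\wedge u/(\sigma^2P).
\end{align*}
Insert $\sigma j=(Bm-Qu)/P$ into the third equation and use the second.
The result is $\nabla u=(CP/Q)Su+\dot z\,(n_1m+n_2u)$, where
\begin{align*}
 Qn_1&=B_z+zB/\sigma^2-R(h-R_1)+zh\eta_zB/P,\\
 Qn_2&=QP_z/P-Q_z+R_1(RL+\eta P)+(BT-zQ)/\sigma^2-RhL .
\end{align*}
The first three terms of $Qn_1$ add up to
$C/\sigma^2+z\sigma^2\eta\eta_z$, and $\sigma^2\eta P+hB=C(zR+\eta)$. So
$Qn_1=CW/(\sigma^2P)$. For $n_2$ we use
\[
 Ba-zQ=\sigma^2R(\delta zR-\eta a),\qquad
 Q+BL=P(C-\delta\sigma^2+\sigma^2\eta^2).
\]
These give $(BT-zQ)/\sigma^2-RhL=-QR\eta/P$. By \eqref{e:der} we
conclude that $n_2$ is the logarithmic derivative of $P/(E\sqrt Q)$.

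Now put
\[
 m=Ep,\qquad u=\frac{P}{E\sqrt Q}\,q,\qquad v=\sqrt a\,\dot\theta,\qquad
 d\tau=\frac{CP}{Q}\,dt .
\]
Since $\ell\,dx=-P\,dz/(\sigma^2\sqrt Q)$, the equations in the time
$\tau$ are \eqref{e:nf}. Finally, \eqref{e:Delta} follows from
$C^2\ell^2=C/\sigma^2-\delta R^2/a$ and
$c\ell\,dx=z\,d\theta/(C\sigma^3)$.
\end{proof}

\begin{theorem}[Solids of revolution]\label{thm:solid}
Let $n\ge4$. If the reduced system of a heavy, smooth and strongly
convex solid of revolution rolling on a hyperplane in $\R^n$ is
integrable, then the solid is a ball centred at its centre of mass. For
$n=4$ the converse holds.
\end{theorem}

\begin{proof}
First we note that $\phi_1>0$. Indeed, expanding gives
\[
 PT=AC+AR(z^2h+\sigma^2R)+Rh^3+C\big(R^2+\eta^2+z(3-z^2)R\eta\big),
\]
and $|z(3-z^2)|\le2$. By Theorem~\ref{thm:crit} and \eqref{e:Delta},
\begin{equation}\label{e:cond}
 \delta\,(R^2/a)_z=0,\qquad(\phi_1)_z=0,\qquad(\phi_2)_z=0
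\end{equation}
wherever $\eta\ne0$. These equations hold trivially on any interval
where $\eta\equiv0$. By continuity they hold on all of $(-1,1)$.

Suppose $\delta\ne0$. Then $R^2=ba$ for a constant $b>0$, and
\eqref{e:der} gives $-zR\eta_z=bR_1\eta$. Thus $\eta(0)=0$ and
$z(\eta^2)_z\le0$. Hence $\eta\equiv0$.

Suppose $\delta=0$. Then $T=C+h^2+C\sigma^2\eta^2/P$, and \eqref{e:der}
gives
\begin{equation}\label{e:phi1}
 E^2(\phi_1)_z=T_z-\frac{2R\eta T}{P}
 =\frac{C\sigma^2\eta}{P^2}\big((2C+Rh+h^2)\eta_z-3R\eta^2\big).
\end{equation}
At $z=0$ we have $W=P$, $P_z=R\eta$ and $W_z=R\eta+\eta\eta_z$, so that
$(\log\phi_2)_z=\eta\eta_z/P$. Hence $\eta\eta_z=0$ at $z=0$, and then
\eqref{e:phi1} forces $\eta(0)=0$. On the set where $\eta\neq0$,
\eqref{e:phi1} says
\[
 (1/\eta)_z=-3R/(2C+Rh+h^2).
\]
The right side is locally bounded on $(-1,1)$, so this set has no
boundary point in $(-1,1)$. It does not contain $0$, so it is empty.

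The converse for $n=4$ is the theorem of Garc\'ia-Naranjo~\cite{GN2}. It
also follows from Proposition~\ref{prop:four}. For $\eta\equiv0$ we may
take $U=0$ and $E=1$. Then $\phi_1=a$ and $\phi_2=C/P^2$ are constant,
and $c=-\ell_x$. Moreover
$\ell_x^2=aP^{-2}\ell^2(\sigma^{-2}-1)=\phi_1\phi_2\ell^4+\lambda\ell^2$
for a constant $\lambda$. Differentiation gives \eqref{e:suff}.
\end{proof}

\subsection{Routh's sphere, the disk and the Lagrange top}

Routh's sphere has constant $R>0$ and constant $\eta\ne0$. By
Theorem~\ref{thm:solid} it is not integrable for any $n\ge4$, however
small the offset $\eta$ of the centre of mass may be.

An $(n-1)$-dimensional disk of radius $b$ rolling on its rim has
$h=b\sigma$, $R=b/\sigma$, $R_1=0$ and $\delta=A>0$. It is not strongly
convex. However, the derivation of \eqref{e:cond} used only $h,R>0$.
Here $a=A+b^2$ is constant and $R$ is not, so the first condition fails.
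The disk is not integrable for any $n\ge4$.

As a check, put $R=0$ and $h=\eta z$ with $\eta$ constant. Then $r$ is
fixed in the body and \eqref{e:solid} describes the Lagrange top. All of
\eqref{e:cond} holds, in agreement with the integrability of this top
in every dimension \cite{Be}.

\subsection{A ball on a hypersurface of revolution}

Now $e$ is the upward vertical and we work in the space frame. The ball
has radius one and inertia tensor $\mathbb I\Om=C\Om$ with $C>0$. Put
$\tilde C=C+1$. The centre of the ball is at $\rho\nu+He$, where
$(\rho,H)$ runs along a connected smooth curve in the half-plane
$\rho>0$. Let $\Sigma$ be the resulting hypersurface of centres. It is
parallel to the hypersurface on which the ball rolls. With $s$ the arc
length of the meridian, we have $\rho_s=z$ and $H_s=-\sigma$. The
principal curvatures are $\kappa_1=\theta_s$ and $\kappa_2=\sigma/\rho$.

The constraint says that the centre has velocity
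$\Om\gamma=\dot s\gp+w$, with $w\in\N$. Eliminating the reaction force
as before gives
\begin{equation}\label{e:ball}
 \dot K=(\Om\gamma)\wedge\dot\gamma-g\,e\wedge\gamma,\qquad
 K:=C\Om+(\Om\gamma)\wedge\gamma .
\end{equation}
The \emph{reduced system} is the quotient of this system on
$\Sigma\times\so(n)$ by $\SO(n-1)$. On a horizontal hyperplane $\Om$ is
constant, and we leave this trivial case aside.

\begin{theorem}[Routh's problem]\label{thm:routh}
Let $n\ge4$ and suppose that $\Sigma$ is not contained in a horizontal
hyperplane. If the reduced system is integrable, then $\Sigma$ is an
open part of a sphere, a circular cone or a circular cylinder. For $n=4$
the converse holds.
\end{theorem}

\begin{proof}
We work on a maximal interval where $\sigma\ne0$. We have
$\dot\gamma=\kappa_1\dot s\gp+\kappa_2w$ and $\dot\nu=w/\rho$. Write
$K=\tilde C\dot s\,\nu\wedge e+p\wedge e+j\wedge\nu+CS$ according to
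\eqref{e:split}. The $\N$-component of $K\gamma$ is
$zp+\sigma j=\tilde Cw$. The components of \eqref{e:ball} are
\begin{align*}
 \tilde C\ddot s&=\ip{p,w}/\rho+g\sigma, &
 \nabla p&=-\dot s\,\big(\tilde C/\rho+\sigma(\kappa_1-\kappa_2)\big)w,\\
 C\nabla S&=-j\wedge w/\rho=z\,p\wedge w/(\sigma\rho), &
 \nabla j&=CSw/\rho+\dot s\,z(\kappa_1-\kappa_2)w .
\end{align*}
Differentiating $zp+\sigma j=\tilde Cw$ gives
\[
 \nabla w=\frac{C\kappa_2}{\tilde C}\,Sw
 +\dot s\,\Big(\frac{(\kappa_2)_s}{\kappa_2}\,w-\frac{\kappa_1}{\tilde C\sigma}\,p\Big),
 \qquad(\kappa_2)_s=\frac{z(\kappa_1-\kappa_2)}{\rho}.
\]
Put $w=\kappa_2q$, $v=\dot s$, $d\tau=(C\kappa_2/\tilde C)\,dt$ and
$dx=(C\kappa_2/\tilde C)\,ds$. We obtain \eqref{e:nf} with
\[
 \ell=\frac1{C\rho},\quad c=-\ell_x,\quad
 \phi_1=\tilde C\Big(\tilde C+\sigma^2\big(\tfrac{\kappa_1}{\kappa_2}-1\big)\Big),\quad
 \phi_2=\frac{\kappa_1}{\kappa_2^3},\quad U=\frac{gH}{\tilde C}.
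\]

Here $U_x$ has no zeros. If the system is integrable, then $\phi_1$ and
$\phi_2$ are constant by Theorem~\ref{thm:crit}. If $\phi_2=0$, then
$\theta$ is constant and we have a cone or a cylinder. Otherwise put
$b=\kappa_1/\kappa_2=\phi_2\kappa_2^2\ne0$. Then $\sigma_s=zb\sigma/\rho$
and $b_s=2zb(b-1)/\rho$, so
\[
 0=\big(\sigma^2(b-1)\big)_s=4z\sigma^2b(b-1)/\rho .
\]
The zeros of $z$ are isolated because $\kappa_1\ne0$. Hence $b=1$, so
$\kappa_1=\kappa_2$ is constant and we have a sphere. In all cases
$\sigma$ or $\sigma/\rho$ is a non-zero constant. Our interval is
therefore the whole meridian.

For the converse we check the hypotheses of
Proposition~\ref{prop:four}. In each case $\phi_1>0$ and $\phi_2$ are
constant.
\begin{enumerate}[\upshape (1)]
\item On a cylinder, $\phi_2=0$, $\ell$ is constant and $U$ is affine in
$x$. So \eqref{e:suff} holds with $\lambda=0$.
\item On a cone, $\phi_2=0$. Measure $H$ from the vertex. Then $\ell$
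and $U$ are constant multiples of $\exp(-\omega x)$ and $\exp(\omega x)$,
where $\omega=\tilde Cz/(C\sigma)$. So \eqref{e:suff} holds with
$\lambda=\omega^2$.
\item On a sphere with $\kappa_1=\kappa_2=\kappa$, measure $H$ from the
centre. Then $x=C\theta/\tilde C$, $\ell=\kappa/(C\sin\theta)$,
$\phi_1\phi_2=\tilde C^2/\kappa^2$, and $U$ is a constant multiple of
$\cos\theta$. So \eqref{e:suff} holds with $\lambda=-\tilde C^2/C^2$.
\qedhere
\end{enumerate}
\end{proof}

\section{Questions}

We have not proved the converse statements for $n\ge5$. It would be
interesting to find a Lax representation of \eqref{e:nf} under the
conditions of Proposition~\ref{prop:four}, in particular for the cone.

Gravity enters through the constant $G$, which supplies the algebraic
solutions of \eqref{e:model} when $\beta\ne0$. Without gravity our
argument gives an obstruction only where $\beta=0\ne\alpha$. Are the
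classifications the same for $g=0$?

Finally, the proof needs integrals that are rational in the velocities.
We do not know whether real analytic integrals on a bounded range of
energies can be excluded for all profiles.

\end{document}
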